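\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pnp}{\mathrm{P}_{\|}^{\mathrm{NP}}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Score}{\mathrm{Score}}
\newcommand{\need}{\mathrm{need}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\Ex}{\mathbb{E}}

\title{Exact Complexity of the Winner Problem\\ for Every Dodgson-like Voting Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every distance between rankings defines a voting scheme: elect the candidate
who can be made a Condorcet winner by changing the ballots at the least total
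distance. The swap distance gives Dodgson's scheme. We prove that \emph{no}
neutral, polynomially bounded integer metric gives a tractable scheme, unless
$\NP\subseteq\mathrm{P/poly}$. For every such metric, and every fixed power of
one, the winner and ranking problems are hard for $\pnp$ under many-one
reductions with polynomial advice. They belong to $\pnp$ whenever the metric is
computable in polynomial time. The theorem fails if the symmetry of the metric
is dropped. We also give a general condition under which the homogeneous variant
of such a scheme is solvable in polynomial time.
\end{abstract}

\section{Introduction}

When an election has no Condorcet winner, it is natural to elect a candidate who
is as close as possible to being one. Dodgson measured closeness by swaps in the
ballots, and Young~\cite{You77} by deletions of ballots. Bartholdi, Tovey, and
Trick~\cite{BTT89} showed that the winner problems for Dodgson's and Kemeny's
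schemes are NP-hard. Completeness for $\pnp$, parallel access to NP, was later
proved for Dodgson's scheme by Hemaspaandra, Hemaspaandra, and
Rothe~\cite{HHR97}, for Young's by Rothe, Spakowski, and Vogel~\cite{RSV03}, and
for Kemeny's by Hemaspaandra, Spakowski, and Vogel~\cite{HSV05}. Peters~\cite{Pet26}
and Madarasi~\cite{Mad26} have recently shown that Kemeny's scheme is hard even
for three voters.

Each of these proofs is built around one particular measure of closeness, which
leaves open whether a better measure would avoid the hardness. The theory of
distance rationalizability~\cite{Nit81,MN08,EFS15} makes this question precise.
One fixes a distance $d$ between rankings, sums it over the voters, and asks for
the nearest election that has a Condorcet winner. The work closest to ours is
that of Elkind, Faliszewski, and Slinko. They gave general upper bounds for
schemes defined by distances between ballots~\cite{EFS15}, and they proved
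hardness when $d$ is the discrete metric, which counts replaced
ballots~\cite{EFS12}. To our knowledge, no lower bound was known that applies to
all distances.

We prove such a bound in Section~\ref{sec:main}. It needs only that $d$ treat
the candidates alike and be a polynomially bounded metric, and it matches the
$\pnp$ upper bound. Thus the complexity of Dodgson's scheme is shared by every
scheme of its kind. The class includes the schemes given by Spearman's footrule,
by the Ulam, Cayley, and Hamming distances, and by the swap distance with
arbitrary polynomially bounded positive integer weights on the positions.

The reason is a consequence of the metric axioms. Somewhere in the ballot, every
such distance offers a bulk discount: a candidate can overtake many rivals at
once for not much more than the cost of overtaking any one of them. We locate
this discount, turn it into an all-or-nothing choice, and build an election from
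copies of that choice. The location depends on $d$, and the reduction receives
it as advice. We do not know whether the advice can be removed for every
polynomial-time computable distance. Young's scheme deletes ballots instead of
changing them, so it is not itself a member of the class.

Section~\ref{sec:hom} considers two ways around the theorem. One is Fishburn's
homogenization~\cite{Fis77}, for which we extend the linear programming result
of~\cite{RSV03} to general distances. The other is to give up symmetry.

\section{Complexity of the Winner Problem for Dodgson-like Elections}
\label{sec:main}

\subsection{Background from Social Choice Theory}

A \emph{profile} $\langle C,V\rangle$ consists of a set $C$ of $m\ge2$ candidates
and a nonempty list $V$ of \emph{ballots}, each a strict ranking of $C$. The
\emph{margin} of $c$ over $x$ is the number of ballots with $c$ above $x$ minus
the number with $x$ above $c$. A \emph{Condorcet winner} has a positive margin
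over every other candidate.

\begin{definition}
A \emph{ballot distance} assigns a nonnegative integer $d(\pi,\pi')$ to any two
rankings of the same $m$ candidates so that, for some integer constants
$a,\gamma\ge1$:
\begin{enumerate}
\item renaming the candidates does not change $d$ (neutrality);
\item $d(\pi,\pi')=d(\pi',\pi)$, and $d(\pi,\pi')=0$ only for $\pi=\pi'$, where it does vanish;
\item $d(\pi,\pi'')\le\gamma\,\bigl(d(\pi,\pi')+d(\pi',\pi'')\bigr)$;
\item $d(\pi,\pi')\le m^a$.
\end{enumerate}
\end{definition}

Metrics have $\gamma=1$. Larger $\gamma$ admits the $p$th power of a metric for
each fixed integer $p\ge1$, so we also cover the schemes that combine the voters'
distances by an $\ell_p$ norm. The values of $d$ for different $m$ need not be
related in any way.

For $V=(v_1,\dots,v_N)$, let $\Score_d(C,c,V)$ be the minimum of
$\sum_i d(v_i,v_i')$ over all profiles $(v_1',\dots,v_N')$ in which $c$ is the
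Condorcet winner. A \emph{$d$-winner} is a candidate of least score.

We number the positions of a ballot $1,\dots,m$ from the top. A \emph{move} is a
permutation $\sigma$ of the positions, which sends the candidate in position $i$
to position $\sigma(i)$. By neutrality, each move has a well-defined \emph{cost}
$|\sigma|$. The axioms give $|\sigma^{-1}|=|\sigma|$ and
$|\sigma'\sigma|\le\gamma(|\sigma|+|\sigma'|)$. Under $\sigma$, position $j$
\begin{itemize}
\item \emph{gains} $i$ if $i<j$ and $\sigma(i)>\sigma(j)$;
\item \emph{keeps} $i$ if $i>j$ and $\sigma(i)>\sigma(j)$;
\item \emph{loses} $i$ if $i>j$ and $\sigma(i)<\sigma(j)$.
\end{itemize}
When $j$ is understood, the \emph{effect} $e(i)$ of the move is $1$ if $i$ is
gained, $-1$ if $i$ is lost, and $0$ otherwise. The margin of the candidate at
$j$ over the candidate at $i$ changes by $2e(i)$.

\subsection{The Decision Problems and Their Complexity}

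Each ballot distance $d$ gives two problems.

\begin{quote}
$d$-\texttt{Winner}\\[1ex]
\textbf{Instance:} A profile $\langle C,V\rangle$ and a candidate $c_1\in C$.\\
\textbf{Question:} Is $c_1$ a $d$-winner?
\end{quote}

\begin{quote}
$d$-\texttt{Ranking}\\[1ex]
\textbf{Instance:} A profile $\langle C,V\rangle$ and candidates $c_1,c_2\in C$.\\
\textbf{Question:} Is $\Score_d(C,c_1,V)\le\Score_d(C,c_2,V)$?
\end{quote}

A \emph{reduction with advice} is a polynomial-time many-one reduction that also
receives a string of polynomial length depending only on the length of its input.

\begin{theorem}\label{thm:main}
For every ballot distance $d$, the problems $d$-\texttt{Winner} and
$d$-\texttt{Ranking} are $\pnp$-hard under reductions with advice. If $d$ is
computable in polynomial time, both problems are in $\pnp$.
\end{theorem}

Since $\pnp$ contains both NP and coNP, the theorems of Karp and
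Lipton~\cite{KL80} and Yap~\cite{Yap83} give the following consequence.

\begin{corollary}
If $d$-\texttt{Winner} has polynomial-size circuits for some ballot distance $d$,
then $\NP\subseteq\mathrm{P/poly}$. If it is in $\NP$ or in $\mathrm{coNP}$, then
$\mathrm{coNP}\subseteq\NP/\mathrm{poly}$. In either case the polynomial
hierarchy collapses.
\end{corollary}

\subsection{Hardness of Determining Winners}

We reduce from the following problem, which is also the starting point
in~\cite{RSV03}. Let $\alpha(G)$ be the independence number of a graph $G$, and
let $\tau(G)$ be the least size of a vertex cover.

\begin{quote}
\texttt{Independence Number Compare}\\[1ex]
\textbf{Instance:} Graphs $G_1$ and $G_2$.\\
\textbf{Question:} Is $\alpha(G_1)\ge\alpha(G_2)$?
\end{quote}

\begin{lemma}[\cite{Wag87,SV00}]\label{lem:inc}
\texttt{Independence Number Compare} is $\pnp$-complete.
\end{lemma}

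Fix a ballot distance $d$. Throughout, $\lambda$ is a power of two that is
sufficiently large in terms of $a$ and $\gamma$, and
\[
m=\lambda^{1200},\qquad n_0=\lambda^{400},\qquad \rho=\lambda^{-53}.
\]
We have not tried to make the exponents small. A position is \emph{interior} if
it is at most $m-10n_0$. A \emph{seat} $(j,U,L)$ consists of an interior position
$j$, a set $U$ of positions above $j$, and a set $L$ of positions below $j$.

The proof has three steps. Lemma~\ref{lem:seats} finds a seat with a bulk
discount. Lemma~\ref{lem:lever} refines it to a seat in which essentially only
one move is worth its cost. Lemma~\ref{lem:election} builds the election.

\subsubsection*{Finding a bulk discount}

\begin{lemma}\label{lem:seats}
There are a number $\mu\ge1$ and seats $(j_q,U_q,L_q)$ for $q=0,1,2$, with
$|U_q|=|L_q|=2n_0$, such that:
\begin{enumerate}
\item[(i)] every move under which $j_q$ gains a position of $U_q$ costs at least $\mu$;
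\item[(ii)] some move of cost at most $\lambda^3\mu$ makes $j_0$ gain all of $U_0$;
\item[(iii)] from top to bottom we have $U_1$, $j_1$, $U_2$, $j_2$, and then the
disjoint sets $L_1$ and $L_2$; moreover, $j_2\le m/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Markers.} Put $T=1200a+1$, so that every move costs less than $\lambda^T$.
For $0\le k\le T$, let
\[
r_k=1000\,n_0\,\bigl(48(T+3)\bigr)^k,\qquad \delta_k=10^{5(k-T)-2}.
\]
Call a position $i$ \emph{$k$-mobile} if $|\sigma(i)-i|\ge r_k$ for some move
$\sigma$ of cost less than $\lambda^k$. No position is $0$-mobile, and every
position is $T$-mobile. Let $k$ be the largest index for which at most
$\delta_km$ positions are $k$-mobile. Then $k<T$. Call the positions that are not
$k$-mobile \emph{markers}, and write $r=r_k$. We will use the following fact:
\begin{equation}\label{eq:marker}
\text{a move of cost less than $\lambda^k$ preserves the order of markers at distance at least $2r$.}
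\end{equation}

Call $j$ \emph{typical} if, for every integer $E\ge0$, at most $E/1000$
non-markers lie within distance $E$ of $j$. An atypical position is the center of
an interval whose length is at most $2001$ times the number of non-markers in it.
By the Vitali covering argument, some disjoint subfamily of these intervals,
tripled in length, covers all of them. Hence at most
$10^4\delta_km=\delta_{k+1}m/10$ positions are atypical. By the choice of $k$, at
least $\delta_{k+1}m/2$ positions are typical, interior, and $(k+1)$-mobile.

It follows that there are a move $\sigma$ and a typical position $j$ with
\begin{equation}\label{eq:far}
|\sigma|<\lambda^{k+2},\qquad j\text{ and }\sigma(j)\text{ interior},\qquad
|\sigma(j)-j|\ge r_{k+1}.
\end{equation}
This is clear if one of the positions just found has a witnessing move with an
interior target. Otherwise at least $\delta_{k+1}m/(20n_0)>r_{k+1}$ of them have
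the same target. Two of these, $j$ and $j'$, are at distance at least $r_{k+1}$.
The move for $j$, followed by the inverse of the move for $j'$, sends $j$ to $j'$
at cost less than $2\gamma\lambda^{k+1}$.

\medskip
\emph{Some interior position gains many markers.} Let $K=3(T+3)r=r_{k+1}/16$. We
claim that, under $\sigma$ or under $\sigma^{-1}$, some interior position gains
at least $K$ markers. Suppose not.

Say that two positions \emph{cross} if $\sigma$ reverses their order. Call $i$
\emph{ordinary} if $i$ and $\sigma(i)$ are interior, and \emph{good} if $i$ and
$\sigma(i)$ are markers. At most $20n_0\le K/50$ positions are not ordinary. An
ordinary position $i$ crosses fewer than $2K$ good positions. Indeed, those above
$i$ are gained by $i$ under $\sigma$, and the images of those below $i$ are
gained by $\sigma(i)$ under $\sigma^{-1}$.

Let $b(E)$ count the positions within distance $E$ of $j$ that are not good. Let
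$D\ge K$ be the least integer such that $b(E)\le E/10$ for all integers $E\ge D$.
Take an ordinary position $i$ within distance $D$ of $j$. Suppose it crosses an
ordinary position $i'$ at distance $E>D$ from $j$. At least $E-D-1$ positions lie
strictly between $i$ and $i'$, and each of them crosses $i$ or $i'$. Therefore
\[
E-D-1-E/10<4K\le4D,
\]
which gives $E\le7D$. So $i$ crosses at most $14D+K/50\le15D$ positions, and
hence
\begin{equation}\label{eq:disp}
|\sigma(i)-i|\le15D.
\end{equation}
A position within distance $D$ of $j$ that is not good is thus a non-marker, or
is not ordinary, or is sent to a non-marker within distance $16D$ of $j$. Since
$j$ is typical,
\[
b(D)\le D/1000+D/50+16D/1000\le(D-1)/10.
\]
The minimality of $D$ now forces $D=K$. But $j$ is ordinary, so (\ref{eq:disp})
gives $|\sigma(j)-j|\le15K<r_{k+1}$, contradicting (\ref{eq:far}). This proves
the claim.

\medskip
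\emph{The seats.} By the claim, a move of cost less than $\lambda^{k+2}$ makes an
interior position $j_0$ gain markers $i_1>i_2>\dots>i_K$. For $0\le p\le T+1$,
let $\theta_p$ be the smaller of $\lambda^k$ and the least cost of a move under
which $j_0$ gains some $i_t$ with $t>3pr$. Then
$1\le\theta_0\le\dots\le\theta_{T+1}\le\lambda^{T-1}$, so
$\theta_{p+1}\le\lambda\theta_p$ for some $p\le T$. Put $\mu=\theta_p$, and let
$U_0$ consist of $2n_0$ of the markers $i_t$ with $3pr<t\le3pr+r$. Then (i) holds
for $q=0$.

If $\theta_{p+1}=\lambda^k$, then $\lambda^{k+2}\le\lambda^3\mu$, and the move
from the claim proves (ii). Otherwise a move of cost $\theta_{p+1}<\lambda^k$
makes $j_0$ gain a marker that lies at least $2r$ positions above all of $U_0$.
By (\ref{eq:marker}), this move makes $j_0$ gain all of $U_0$, and its cost is at
most $\lambda\mu$. So (ii) holds again. Let $L_0$ be any $2n_0$ positions below
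$j_0$.

Finally, there are at most $10^{-7}m$ non-markers. We may thus choose $U_1$,
$j_1$, $U_2$, $j_2$ among the markers in $(0,0.01m]$, $(0.02m,0.03m]$,
$(0.04m,0.05m]$, $(0.06m,0.07m]$, respectively, and choose $L_1,L_2$ disjoint in
$(0.1m,0.2m]$. Then (iii) holds. For $q=1,2$, property (i) follows from
(\ref{eq:marker}) and $\mu\le\lambda^k$.
\end{proof}

\subsubsection*{Isolating one efficient move}

Given a \emph{price} $y>0$, the \emph{excess} of a move in a seat $(j,U,L)$ is
\[
|\sigma|-y\sum_{i\in U\cup L}e(i).
\]
The next lemma provides a seat and a price at which a useful move has small
excess only if it is close to one fixed effect $e^*$. This effect gains all of
$U$. Depending on the distance, it either keeps all of $L$ or loses all of $L$.

\begin{lemma}\label{lem:lever}
There are a seat $(j,U,L)$, a bit $\ell\in\{0,1\}$, and a number
$h\in[\mu,\lambda^5\mu]$ with the following properties. For some $q$ we have
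$j=j_q$, $U\subseteq U_q$, and $L\subseteq L_q$. Put $n=|U|+|L|$, let $e^*$ be
$1$ on $U$ and $-\ell$ on $L$, and put $y=h/\sum_ie^*(i)$. Then
\[
\lambda^{330}\le n\le2n_0,\qquad |U|\ge n/2,\qquad |L|\ge n/4,\qquad h\le yn\le3h,
\]
and:
\begin{enumerate}
\item[(a)] some move of cost $h$ has effect $e\ge e^*$ on $U\cup L$;
\item[(b)] every move that gains a position of $U$ has excess at least
$\lambda^{-6}y\,\|e-e^*\|_1-\rho h$, where the norm is taken over $U\cup L$;
\item[(c)] if $q'\in\{1,2\}$, $U'\subseteq U_{q'}$, $L'\subseteq L_{q'}$,
$|U'|+|L'|=n$, and $|U'|\le n/2+2$, then every move that gains a position of
$U'$ has excess at least $\lambda^{-7}h$ in the seat $(j_{q'},U',L')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\ge1$, let $\kappa(u,v)$ be the least cost of a move under which, for some
$q$, position $j_q$ gains at least $u$ positions of $U_q$ and keeps at least $v$
positions of $L_q$. This function is nondecreasing in both arguments.
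Lemma~\ref{lem:seats} gives $\kappa(u,v)\ge\mu$ and
$\kappa(n_0,0)\le\lambda^3\mu$. Put $n_1=\lambda^{340}$.

When checking (b) or (c) for a move, let $u\ge1$ and $v$ be the numbers of
positions that it gains and keeps in the seat concerned, and let $g=\sum_ie(i)$.
In (c) we have $g\le u$ and $g\le v+4$. Since $y\|e-e^*\|_1\le yn\le3h$, both (b)
and (c) hold for any move with excess at least $h/(2\lambda^5)$. Every move
concerned costs at least $\mu\ge h/\lambda^5$, so it suffices that
\begin{equation}\label{eq:small}
yg\le h/(2\lambda^5).
\end{equation}

\emph{Case 1: $\kappa(n_1,n_1)\le\lambda^5\mu$.} Put $\eta=\lambda^{-6}$ and
$\tilde\kappa(t)=\kappa(t,(1-\eta)t)$. Let $s\in\{1,\dots,n_1\}$ maximize
$\sqrt s/\tilde\kappa(s)$, and put $h=\tilde\kappa(s)$. Comparison with $n_1$
gives $s\ge n_1/\lambda^{10}$, and
\begin{equation}\label{eq:sqrt}
\tilde\kappa(t)\ge h\sqrt{t/s}\qquad\text{for all integers }1\le t\le s.
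\end{equation}
Take a move and a seat that attain $\tilde\kappa(s)$. Let $U$ consist of $s$
gained positions and $L$ of $\lceil(1-\eta)s\rceil$ kept positions. Put $\ell=0$,
so that $y=h/s$. The size bounds and (a) hold.

For (b), let $x=\min(u/s,\,v/|L|)$. From $g=u+v-|L|$ we get
$g\le s(x+\eta(1-x))$. If $x<\lambda^{-6}$, then (\ref{eq:small}) holds.
Otherwise (\ref{eq:sqrt}), applied to $t=\lfloor xs\rfloor$, shows that the move
costs at least $h(\sqrt x-s^{-1/2})\ge h(\sqrt x-\rho)$. As
$\sqrt x-x\ge(1-x)\lambda^{-3}/2$, its excess is at least
\[
h(1-x)\bigl(\lambda^{-3}/2-\eta\bigr)-\rho h .
\]
This implies (b), because $y\|e-e^*\|_1\le2h(1-x)$.

For (c), let $x=\min(u,v)/s$. Then $x\le n/(2s)\le1-\eta/3$ and $g\le xs+4$. If
$x<\lambda^{-6}$, then (\ref{eq:small}) holds. Otherwise (\ref{eq:sqrt}) gives an
excess of at least $h(\sqrt x-x)-4y$. On $[\lambda^{-6},1-\eta/3]$ the concave
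function $\sqrt x-x$ is at least $\eta/12$, so the excess is at least
$\lambda^{-7}h$.

\medskip
\emph{Case 2: $\kappa(n_1,n_1)>\lambda^5\mu$.} Let $s\in\{1,\dots,n_0\}$ maximize
$s/\kappa(s,0)$, and put $h=\kappa(s,0)\le\lambda^3\mu$. Then
$s\ge n_0/\lambda^3$. Take a move and a seat that attain $\kappa(s,0)$. Let $U$
consist of $s$ gained positions and $L$ of any $\lfloor s/2\rfloor$ positions of
$L_q$. Put $\ell=1$. The size bounds and (a) hold. Also $h/s\le2y/3$ and
$yn_1\le2\lambda^{-57}h$.

A move of cost more than $\lambda^5\mu\ge\lambda^2h$ has excess at least
$\lambda^2h-3h$, which suffices for (b) and (c). Every other move has
$\min(u,v)<n_1$. In (c) this gives $g\le n_1+4$, and (\ref{eq:small}) holds. In
(b), inequality (\ref{eq:small}) holds if $u<n_1$. So assume $v<n_1$. By the
choice of $s$, the move costs at least
\[
hu/s\ge h-\tfrac23y(s-u),
\]
whereas $yg=h-y(s-u)+yv$. Since $\|e-e^*\|_1=(s-u)+v$, the excess is at least
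$\frac13y\|e-e^*\|_1-\frac43yn_1$. This implies (b).
\end{proof}

\subsubsection*{Building the election}

\begin{lemma}\label{lem:election}
Let $G_1$ and $G_2$ be graphs, each with fewer than $\lambda$ vertices and edges
in total. Given advice that depends only on $\lambda$, one can construct in time
polynomial in $\lambda$ a profile $\langle C,V\rangle$ with candidates $c_1,c_2$
such that, for some numbers $S$ and $W>0$,
\[
\bigl|\Score_d(C,c_i,V)-S-\tau(G_i)\,W\bigr|\le W/3\qquad(i=1,2).
\]
Every other candidate has a larger score than both $c_1$ and $c_2$.
\end{lemma}

\begin{proof}
We use the objects of Lemmas~\ref{lem:seats} and~\ref{lem:lever}, and put
\[
M=\lambda^{46},\qquad \beta=\lfloor n/\lambda^{36}\rfloor,\qquad
Z=10\lambda Mn,\qquad S=yZ.
\]
The $m$ candidates are $c_1$ and $c_2$, disjoint sets $R_1,R_2$ of $n$
\emph{rivals} each, and dummies. The construction is the same for both indices.
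We write $c,R,G$ for the objects with one index and $c',R'$ for those with the
other. Gains and effects refer to $c$.

\medskip
\emph{Light and heavy ballots.} For $b\in\{1,\beta\}$, fix a set $U^b\subseteq U$
of $b$ positions and a set $L^b$ of $b$ positions below $j$ outside $L$. An
\emph{active ballot of $c$} of width $b$ has
\begin{itemize}
\item $c$ in position $j$ and $c'$ in a position of $U^b$;
\item the rivals $R$ in the positions $(U\setminus U^b)\cup L\cup L^b$;
\item the rivals $R'$ below $c$, and dummies everywhere else.
\end{itemize}
There is room for this because $j$ is interior. The ballot is \emph{light} if
$b=1$ and \emph{heavy} if $b=\beta$.

The \emph{surcharge} of a move on any ballot is its cost minus $y$ times its
total effect on $R$. On an active ballot, the surcharge is at least the excess in
$(j,U,L)$ plus $y$ times the number of gained positions in $U^b$.

Let $w$ be the least surcharge of a move that gains a rival on a heavy ballot,
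and let $\sigma^*$ attain it. Part (a) of Lemma~\ref{lem:lever} gives
$w\le2y\beta$, and part (b) gives $w\ge\lambda^{-6}y\beta-\rho h$. Putting
$W=Mw$, we obtain
\begin{equation}\label{eq:W}
\lambda^4h/3\le W\le2My\beta\le6\lambda^{10}h.
\end{equation}
Part (b) also shows that the effect of $\sigma^*$ differs from $e^*$ in at most
$\lambda^6(w+\rho h)/y\le n/100$ positions of $U\cup L$.

Each active ballot has an \emph{intended move} and a \emph{booked effect} on $R$.
For a heavy ballot these are $\sigma^*$ and its effect. For a light ballot the
move is the one from part (a), and we book $e^*$ on $(U\setminus U^1)\cup L$ and
$-1$ on $L^1$. The true effect is always at least the booked one. The cost of the
intended move exceeds $y$ times the total booked effect by $w$ for a heavy ballot
and by $2y$ for a light one.

The advice consists of the seats, the numbers $\ell$ and $h$, the sets $U^b$ and
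$L^b$, and the move $\sigma^*$.

\medskip
\emph{Zones and patterns.} Take one Boolean \emph{variable} for each vertex and
each edge of $G$, and let $\nu<\lambda$ be their number. Set aside disjoint
\emph{zones} in $R$: a \emph{variable zone} for each variable, a \emph{check
zone} for each edge, and one \emph{reference zone}. The size of each zone is the
largest multiple of $M^5$ not exceeding $n/(20\lambda)$, and is thus at least
$n/(40\lambda)$. The union $Q$ of the zones has size at most $n/6$. Put
$B=R\setminus Q$.

Each active ballot is given a \emph{pattern} $P\subseteq Q$. We place $P$ in
$U\setminus U^b$ and $Q\setminus P$ in $L$, using only positions at which the
booked effect equals $e^*$. There are enough such positions. The booked effect on
$Q$ is then $(1+\ell)\mathbf 1_P-\ell$.

The active ballots come in lists. Within each list, we place the rivals of $B$
one ballot at a time, giving larger booked effects to rivals with smaller booked
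totals so far. As all effects lie in $\{-1,0,1\}$, induction shows that
\begin{equation}\label{eq:spread}
\text{after each prefix of a list, the booked totals on $B$ differ by at most $2$.}
\end{equation}

Divide each variable zone into $M^5$ equal cells, indexed by the pairs $(p,r)$,
where $r\in\mathbb F_M$ and $p$ is a polynomial of degree at most $3$ over
$\mathbb F_M$. For $i\in\mathbb F_M$, let $u_i=\pm1$ according to the first bit
of $p(i)$. For a uniformly random $p$, the signs $u_i$ are unbiased and four-wise
independent. The lists are as follows.
\begin{itemize}
\item Each variable has a \emph{true list} and a \emph{false list}, each with $M$
ballots indexed by $i\in\mathbb F_M$. From the variable's own zone, the pattern of
true ballot $i$ contains the cells with $u_i=1$, and the pattern of false ballot
$i$ contains the cells with $u_{i+r}=1$.
\item For each edge, the patterns in the true lists of that edge and of its two
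endpoints also contain its check zone. These patterns contain nothing else.
\item The true lists of vertices are heavy. All other active ballots are light.
\item One more list, the \emph{pool}, brings the number of active ballots of $c$
up to $\lambda^3M$. Its patterns are all empty if $\ell=0$, and they alternate
between $Q$ and $\emptyset$ if $\ell=1$.
\end{itemize}
Two consecutive pool ballots together have booked effect $0$ on each rival in
$Q$, and total booked effect at least $n/2$ on $B$.

For $x\in Q$, let $\tgt(x)$ be $|\{i:u_i=1\}|$ in a cell $(p,r)$ of a variable
zone, $2M$ in a check zone, and $0$ in the reference zone. Define
\[
\need(x)=(1+\ell)\,\tgt(x)-\ell\nu M\qquad(x\in Q).
\]
On $B$, let $\need$ be the least integer constant for which
$\sum_{x\in R}\need(x)\ge Z$. This constant lies between $9\lambda M$ and
$13\lambda M$, and the sum is less than $Z+n$.

\medskip
\emph{Setting the margins.} Let $F=m^{a+1}$. We add $F$ \emph{passive ballots}
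with $c_1$ in position $j_1$ and $c_2$ in position $j_2$, and another $F$ with
the two exchanged. The rivals of the candidate in position $j_q$ are placed in
$U_q\cup L_q$. We arrange that
\begin{equation}\label{eq:margin}
\text{the margin of $c$ over each $x\in R$ is }2-2\,\need(x).
\end{equation}
There are $2\lambda^3M$ active ballots in all. So (\ref{eq:margin}) prescribes
that $x$ be above $c$ in $F+f_x$ passive ballots, for an integer $f_x$ with
$|f_x|\le\lambda^{50}$. Split this number as evenly as possible between the two
kinds of passive ballots, and within each kind deal the occurrences of the rivals
in round-robin order. Then at most $n/2+2$ rivals are above $c$ in any passive
ballot, so Lemma~\ref{lem:lever}(c) applies to these ballots.

Fill the free positions among the first $m/10$ with dummies in round-robin order,
and fill the remaining positions arbitrarily. Each dummy is then above $c$ in at
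most $F/2$ passive ballots. By Lemma~\ref{lem:seats}(iii), each member of $R'$ is
above $c$ in at most $F/2+\lambda^{50}$ passive ballots. Consequently,
\begin{equation}\label{eq:big}
\text{$c$ has margin at least $F/2$ over every dummy and every member of $R'$.}
\end{equation}
The candidates $c$ and $c'$ are tied. By (\ref{eq:margin}), a change of the
ballots makes $c$ beat $x\in R$ exactly when its total effect on $x$ is at least
$\need(x)$.

\medskip
\emph{Upper bound on the score.} Take a minimum vertex cover of $G$. Give its
vertices the value $1$ and the other vertices the value $0$. Give each edge the
value that makes the sum over the edge and its endpoints equal to $2$. Apply the
intended moves to the true lists of the variables with value $1$ and to the false
lists of the others. The booked total on each $x\in Q$ is exactly $\need(x)$.

Now apply the intended moves to successive pairs of pool ballots until every need
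in $B$ is met. This takes at least one and at most $30\lambda M$ pairs. By
(\ref{eq:spread}), no booked total on $B$ exceeds its need by more than
$2\lambda+2$.

After these changes $c$ beats all of $R$. It beats $c'$, because the intended
move on a light ballot gains $c'$ and no intended move loses it. It beats all
other candidates by (\ref{eq:big}). Exactly $M\tau(G)$ of the changed ballots are
heavy, so by (\ref{eq:W}) the cost is at most
\[
y\bigl(Z+(2\lambda+3)n\bigr)+\tau(G)W+2y\lambda^3M
\;\le\;S+\tau(G)W+\lambda^2h\;\le\;S+\bigl(\tau(G)+\tfrac13\bigr)W.
\]
In particular, the score of $c$ is at most $S+\lambda W\le\lambda^{48}h$.

\medskip
\emph{Lower bound on the score.} Take a cheapest change that makes $c$ the
Condorcet winner, and undo every move that gains no member of $R$. All needs are
still met, and the cost does not increase. No active ballot of $c'$ remains
changed, since in those ballots $c$ is above all of $R$. Each remaining move
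costs at least $\mu\ge h/\lambda^5$, so there are at most
$\lambda^{53}=1/\rho$ of them.

Let $O\ge0$ be the total amount by which the effects on $R$ exceed the needs. The
cost of the remaining moves is at least
\begin{equation}\label{eq:account}
S+yO+\sum\text{surcharges}.
\end{equation}
For a changed active ballot, let $\dev$ be the $\ell_1$ distance on $Q$ between
its true effect and its booked effect. For a changed passive ballot, let $\dev$
be the $\ell_1$ norm of its effect on $Q$. By Lemma~\ref{lem:lever}(b) and (c),
each surcharge is at least $\lambda^{-8}y\,\dev-\rho h$. Since the cost is at most
$S+\lambda W$, (\ref{eq:W}) and (\ref{eq:account}) give
\[
O+\sum\dev\;\le\;2\lambda^9W/y\;\le\;4\lambda^{19}n .
\]
Let $I(x)$ be the sum of the booked effects on $x\in Q$ over the changed active
ballots. The last inequality bounds $\sum_{x\in Q}|I(x)-\need(x)|$. So the
average of $|I-\need|$ over any one zone is at most $\zeta=160\lambda^{20}$.

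Let $\cov(x)$ count the changed ballots in true and false lists whose pattern
contains $x$. Then
\[
I(x)-\need(x)=(1+\ell)\bigl(\cov(x)-\tgt(x)\bigr)+s_0,
\]
where $s_0$ is the same for all $x\in Q$. The reference zone shows that
$|s_0|\le\zeta$. Hence
\begin{equation}\label{eq:zone}
\text{the average of $|\cov-\tgt|$ over each zone is at most $2\zeta$.}
\end{equation}

We next show that each true list is changed almost entirely or almost not at all.
The tool is the fourth moment method~\cite{Ber97}. Fix a variable. Let
$a_i,b_i\in\{0,1\}$ indicate whether its true and false ballots with index $i$
are changed, and let $\bar a,\bar b$ be their averages. In the cell $(p,r)$,
\[
\cov-\tgt=\tfrac12\sum_i(1+u_i)\,t_i,\qquad t_i=a_i+b_{i-r}-1\in\{-1,0,1\}.
\]
Fix $r$, let $J$ be the number of nonzero $t_i$, and put $X=\sum_iu_it_i$. For a
random $p$ we have $\Ex X=0$, $\Ex X^2=J$, and $\Ex X^4\le3J^2$. H\"older's
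inequality gives $\Ex|X|\ge\sqrt{J/3}$. Since $X$ has mean zero,
$\Ex|X+t|\ge\Ex|X|/2$ for every constant $t$. Therefore
\[
\Ex|\cov-\tgt|\;\ge\;\tfrac14\sqrt{J/3}\;\ge\;J/(7\sqrt M).
\]
The average of $J$ over $r$ is $M\bigl(\bar a\bar b+(1-\bar a)(1-\bar b)\bigr)$.
By (\ref{eq:zone}),
\[
\bar a\bar b+(1-\bar a)(1-\bar b)\;\le\;14\zeta/\sqrt M\;\le\;\lambda^{-2}.
\]
It follows that $\bar a$ is within $2\lambda^{-2}$ of $0$ or of $1$. Give the
variable that value.

Applying (\ref{eq:zone}) to a check zone shows that the values of the edge and
its two endpoints sum to $2$. So the vertices with value $1$ form a vertex cover,
and at least $(1-2\lambda^{-2})M\tau(G)$ heavy ballots are changed. Each of them
has surcharge at least $w$, and every other surcharge is at least $-\rho h$. By
(\ref{eq:account}), the score of $c$ is at least
\[
S+(1-2\lambda^{-2})\,\tau(G)W-h\;\ge\;S+\bigl(\tau(G)-\tfrac13\bigr)W.
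\]

\medskip
\emph{The other candidates.} By (\ref{eq:big}), every candidate other than $c_1$
and $c_2$ trails one of them by at least $F/2$. Changing a ballot costs at least
$1$ and alters a margin by at most $2$. Such a candidate therefore has score at
least $F/4>\lambda^{48}m^a\ge\lambda^{48}h$, which exceeds the scores of $c_1$
and $c_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_1,G_2$ be an instance of \texttt{Independence Number Compare}. We may
assume that both graphs are nonempty. Adding a vertex adjacent to all others
preserves the independence number, so we may also assume that they have equally
many vertices. The question is then whether $\tau(G_1)\le\tau(G_2)$.

Let $G_1'$ consist of two disjoint copies of $G_1$, and let $G_2'$ consist of two
disjoint copies of $G_2$ and one further isolated edge. The numbers $\tau(G_1')$
and $\tau(G_2')$ are distinct, and $\tau(G_1')<\tau(G_2')$ exactly for
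yes-instances. Choose $\lambda$, polynomially bounded and depending only on the
input length, so that Lemma~\ref{lem:election} applies to $G_1',G_2'$. In the
resulting election, $c_1$ is the unique $d$-winner for a yes-instance, and $c_2$
is the unique $d$-winner for a no-instance. By Lemma~\ref{lem:inc}, both problems
are $\pnp$-hard under reductions with advice.

The upper bound is the usual one (cf.~\cite{HHR97,EFS15}). If $d$ is computable
in polynomial time, then deciding $\Score_d(C,c,V)\le t$ is in NP. All scores are
integers between $0$ and $|V|m^a$, so one round of polynomially many queries
determines them all.
\end{proof}

\section{Homogeneous and Asymmetric Voting Schemes}
\label{sec:hom}

Theorem~\ref{thm:main} leaves no hope for a better choice of metric. Two changes
to the model can, however, restore tractability.

The first is Fishburn's limit construction~\cite{Fis77}. Let $qV$ consist of $q$
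copies of $V$, and define
\[
\Score^*_d(C,c,V)=\lim_{q\to\infty}\Score_d(C,c,qV)/q.
\]
For the swap distance, Rothe, Spakowski, and Vogel~\cite{RSV03} computed this
score by linear programming, building on an integer program from~\cite{BTT89}.
Related continuous relaxations of bribery problems are studied in~\cite{KMVS26}.
Their idea extends to any distance for which the following problem about a single
ballot is easy.

\begin{quote}
$d$-\texttt{Pricing}\\[1ex]
\textbf{Instance:} A ballot $v$, a candidate $c$, and rationals $y_x\ge0$ for $x\ne c$.\\
\textbf{Task:} Find a ranking $\pi$ that minimizes
$d(v,\pi)-\sum_{x\text{ below $c$ in }\pi}y_x$, and the minimum value.
\end{quote}

\begin{theorem}
If $d$-\texttt{Pricing} is solvable in polynomial time, then $\Score_d^*$ is
computable in polynomial time. So the winner and ranking problems of the
homogeneous scheme are in $\mathrm P$.
\end{theorem}

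\begin{proof}
Consider the linear program with a variable $z_{v,\pi}\ge0$ for every ballot
$v\in V$ and ranking $\pi$. It minimizes $\sum_{v,\pi}d(v,\pi)z_{v,\pi}$ subject to
\[
\sum_\pi z_{v,\pi}=1\quad(v\in V),\qquad
\sum_v\ \sum_{\pi:\ x\text{ below }c}z_{v,\pi}\ge|V|/2\quad(x\ne c).
\]
Let $\Lambda$ be its value. Averaging over the copies of each ballot gives
$\Score_d(C,c,qV)\ge q\Lambda$.

Conversely, multiply an optimal solution by $q$ and round it to a profile. The
cost is $q\Lambda+O(1)$, and $c$ is at most $O(1)$ votes short of a strict
majority against each rival, where the constants do not depend on $q$. Moving $c$
to the top in $O(1)$ further ballots makes it the Condorcet winner. Hence the
limit exists and equals $\Lambda$.

The dual program has $|V|+m-1$ variables, and its separation problem is
$d$-\texttt{Pricing}. The ellipsoid method~\cite{GLS81} therefore computes
$\Lambda$ in polynomial time.
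\end{proof}

The hypothesis holds, for example, if $d$ is a sum over the candidates of an
efficiently computable function of their old and new positions. Once the new
position of $c$ is fixed, pricing is then an assignment problem. This covers the
Hamming distance, Spearman's footrule, and Spearman's sum of squared
displacements.

The second change is to drop symmetry. Let $\vec d(\pi,\pi')$ be the largest
number of candidates that any one candidate overtakes in passing from $\pi$ to
$\pi'$. This function is neutral, vanishes exactly on equal rankings, is at most
$m$, and obeys the triangle inequality. Of the axioms for a ballot distance, it
violates only symmetry.

\begin{proposition}
$\Score_{\vec d}$ is computable in polynomial time.
\end{proposition}

\begin{proof}
For $x\ne c$, let $t_x$ be the number of additional votes that $c$ needs for a
strict majority against $x$. Changing a ballot costs at least the number of
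candidates that $c$ overtakes in it, so the score is at least $\sum_xt_x$.

Conversely, for each $x$ choose $t_x$ ballots in which $x$ is above $c$. In each
ballot, move the set $X$ of candidates that chose it to just below $c$, keeping
their relative order. Only members of $X$ are overtaken, so this costs at most
$|X|$. It makes $c$ the Condorcet winner at total cost at most $\sum_xt_x$.
\end{proof}

The resulting scheme adds up pairwise deficits, as does Tideman's simplification
of Dodgson's scheme~\cite{Tid87}. It shows that symmetry cannot be omitted from
Theorem~\ref{thm:main}.

\end{document}
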